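# The Two-Loop Low-Energy Effective Action of $N=2$ Supersymmetric Yang-Mills Theory in an Arbitrary Constant Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop effective Lagrangian of pure $N=2$ supersymmetric $SU(2)$ Yang-Mills theory in the Higgs phase, to all orders in a constant field strength with both invariants arbitrary. The calculation uses component fields only. The result is a convergent double proper-time integral of elementary functions. It vanishes in a self-dual field, so Seiberg's logarithm is not corrected, and it determines every higher $F^{2n}$ coupling. The same calculation gives the regularized two-loop Lagrangian for any gauge group, and the full nonlinear two-loop Lagrangian of the $N=4$ theory.

## 1 Introduction

The work of Seiberg and Witten [1] determines the two-derivative effective action of $N=2$ supersymmetric Yang-Mills theory exactly. For the gauge group $SU(2)$ this action follows from the prepotential

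$$
\mathcal F(\Psi)=\frac12\tau\Psi^2+\frac{i}{2\pi}\Psi^2\ln\frac{\Psi^2}{\Lambda^2}+\text{instanton terms}.\tag{1}
$$

The logarithm was obtained at one loop by Di Vecchia et al. [2], and Seiberg [3] argued that higher loops leave it unchanged. Higher powers of the field strength are not fixed by these arguments and have to be computed.

Chaichian, Chen and Montonen [4] proposed to derive the effective action by integrating out the heavy component fields in a constant background. They evaluated the one-loop fermion determinant and left the bosonic one open. The complete one-loop Lagrangian is available from superspace, in the work of Buchbinder, Kuzenko and Tseytlin [5].

Less is known at two loops. The absence of a correction to (1) was checked with supergraphs in [6]. Kuzenko and McArthur found the analogue of Ritus's QED Lagrangian [7] for the abelian $N=2$ theory [8], and studied the $F^4$ term in superconformal theories [9]. For $N=4$ Yang-Mills theory, Buchbinder, Petrov and Tseytlin [10] computed the $F^6$ term and listed the full nonlinear two-loop action as an open problem. The terms of second order in the deviation from self-duality were then obtained in [11,12], where [11] includes the graphs of the $N=2$ vector multiplet. In $0+1$ dimensions, Okawa and Yoneya [13] gave a closed two-loop formula for moving D-particles, and our separation into figure-eight and sunset terms parallels theirs. To our knowledge, the two-loop Lagrangian of a four-dimensional non-abelian $N=2$ or $N=4$ theory in a general constant field has not been obtained.

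Our purpose is to obtain it, in the component approach of [4]. The main results are (9) for any gauge group and (15) for $SU(2)$. They refer to the one-particle irreducible Lagrangian in a bosonic background, regularized by dimensional reduction [14].

Section 2 sets up the propagators and recovers the one-loop term. Section 3 contains the two-loop Lagrangian, and Section 4 its expansion and some checks. Section 5 summarizes the results. The details of the calculation are given in three appendices.

## 2 Splitting of the Supermultiplet in Background Gauge

We treat $\mathcal N=2$ and $\mathcal N=4$ together, as reductions of super Yang-Mills theory from $D=2\mathcal N+2$ to $d=4-2\epsilon$ dimensions [15]. The Euclidean action is

$$
S=\frac1{g^2}\int d^dx\left[\frac14F^a_{MN}F^a_{MN}+\frac12\bar\psi^a\Gamma_M(D_M\psi)^a\right],\qquad M=1,\dots,D,\tag{2}
$$

and the spinor trace of the identity is $4\mathcal N$. The components $A_M$ with $M>4$ are the scalars.

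The background lies in the Cartan subalgebra, with constant scalars and constant $F_{12}$, $F_{34}$. For $\mathcal N=2$ we take the Higgs values to be real. In $SU(2)$ this is no restriction. Any constant field can be rotated to this form, and the phase of the Higgs field is removed by a $U(1)_R$ rotation, which only shifts the vacuum angle.

Consider a fluctuation of weight $\alpha$, where $\alpha$ is a root or zero, and put

$$
f=\alpha(F_{12}),\qquad f'=\alpha(F_{34}),\qquad \Pi_M=-iD_M,\qquad[\Pi_M,\Pi_N]=\hat F_{MN}.
$$

The nonzero eigenvalues of $\hat F$ are $\pm f$ and $\pm f'$. The scalar components of $\Pi$ form a constant mass vector $m$. In the notation of [4], $f=gf_{12}$, $f'=gf_{34}$ and $|m|=g|\sqrt2\phi+v|$. **A prime will always denote the interchange $f\leftrightarrow f'$.**

We use the background Feynman gauge [16] in $D$ dimensions. The vector-scalar mixing met in [4] is then absent. The kinetic operators of ghosts, bosons and (after squaring) fermions are

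$$
\Pi^2,\qquad \Pi^2+2\hat F,\qquad \Pi^2+\tfrac12\Gamma_{MN}\hat F_{MN}.
$$

At separation $\xi$, the kernel of $e^{-t\Pi^2}$ is, up to Schwinger's phase [17],

$$
K\,e^{-\frac14\xi\hat F\coth(t\hat F)\xi},\qquad K=\frac{t^\epsilon e^{-m^2t}}{(4\pi)^{d/2}\sigma_t\sigma'_t},\qquad\sigma_t=\frac{\sinh ft}{f}.\tag{3}
$$

For bosons and fermions it is multiplied by

$$
E=e^{-2t\hat F},\qquad U=e^{-\frac t2\Gamma_{MN}\hat F_{MN}},\qquad U\,(\Gamma\!\cdot\!v)\,U^{-1}=\Gamma\!\cdot\!Ev.\tag{4}
$$

The one-loop term is a supertrace, $\operatorname{tr}E-2-\frac12\operatorname{tr}U$. Writing $\delta_t=\cosh f't-\cosh ft$, we recover for $SU(2)$ the known result [5]

$$
\mathcal L_1=-\int_0^\infty\frac{dt}{t}\,K\left[4\delta_t^2+2(4-\mathcal N)(\cosh ft\cosh f't-1)\right].\tag{5}
$$

For $\mathcal N=2$ its quadratic part changes $1/g^2$ in $\mathcal L_0=(f^2+f'^2)/2g^2$ into

$$
\frac1{g^2}+\frac1{4\pi^2}\ln\frac{m^2}{\Lambda^2},\tag{6}
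$$

in agreement with (1).

The two-loop term depends on how the scalar background is defined, since a one-loop shift of $m$ in $\mathcal L_1$ is of two-loop order. This has to be kept in mind when comparing gauges, as the differing $F^6$ coefficients of [10–12] illustrate. In our gauge the definition is an invariant one. The fields $A_5$ and $A_6$ have equal propagators and do not mix, so $\langle\operatorname{tr}(A_5+iA_6)^2\rangle$ has no one-loop correction for any $f,f'$. To the order needed, $m^2$ is therefore proportional to the Seiberg-Witten modulus $u$, measured in the presence of the field.

## 3 Low-energy Effective Action: Calculation of the Two-Loop Term in Constant Field Approximation

A two-loop graph has three lines, with weights $\alpha_1+\alpha_2+\alpha_3=0$ and proper times $t_1,t_2,t_3$. Its colour factor is $w_{123}=|f^{123}|^2$, the squared structure constant in an orthonormal basis of weight vectors. We define

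$$
a_i=f_it_i,\qquad\sigma_i=\frac{\sinh a_i}{f_i},\qquad(\theta_1,\theta_2,\theta_3)=(a_2-a_3,\;a_3-a_1,\;a_1-a_2),
$$

$$
c_i=\cosh\theta_i,\qquad s_i=\sinh\theta_i,\qquad\delta_i=c_i'-c_i.\tag{7}
$$

The Schwinger phases of the three lines cancel. Integrating the product of the three kernels (3) over $\xi$ gives

$$
\mathcal K=\frac{\Delta_0^{\epsilon}\,e^{-\sum m_i^2t_i}}{(4\pi)^d\,\Delta\Delta'},\qquad
\Delta=\sigma_1\sigma_2\cosh a_3+\text{cyclic},\qquad\Delta_0=t_1t_2+\text{cyclic}.\tag{8}
$$

At $t_3=0$ this reduces to $K_1K_2$.

The four two-loop graphs are contracted in Appendix A and simplified in Appendix B. Their sum is

$$
\mathcal L_2=g^2\sum_{1,2,3}w_{123}\left\{\int d^2t\,K_1K_2\,\mathcal B+\frac13\int d^3t\,\mathcal K\,(\mathcal R+\mathcal R')\right\},\qquad
\mathcal R=\frac1\Delta\sum_i\sigma_iR_i.\tag{9}
$$

The sum runs over ordered triples, and

$$
\mathcal B=2\delta_1\delta_2\big[\mathcal N(c_3+c_3')-2(c_1+c_1')(c_2+c_2')\big]+(\mathcal N-4)(\delta_1^2+\delta_2^2-\delta_3^2),\tag{10}
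$$

$$
R_3=2\mathcal Ns_3\delta_3(s_1\delta_2+s_2\delta_1)+8s_1s_2\delta_3^2+(\mathcal N-4)\big[\mathcal Ns_3(s_1\delta_1+s_2\delta_2)-4s_1s_2c_3\delta_3\big].\tag{11}
$$

Here $\mathcal B$ is evaluated at $t_3=0$, and $R_1,R_2$ follow from $R_3$ by cyclic permutation.

Every term in (10) and (11) contains a factor $\delta_i$ and is at least quartic in the field. Hence $\mathcal L_2$ vanishes in a self-dual or anti-self-dual field of any strength, and it has no $F^2$ term. The coupling (6) is thus uncorrected at two loops.

We now specialize to $SU(2)$ and remove the regulator. There are six ordered triples, the permutations of $(+,-,0)$, each with $w=1$. The function $\mathcal B$ vanishes when line 1 or 2 is neutral. Let $x,y$ be the proper times of the charged lines and $r$ that of the neutral one. With $T=x+y$,

$$
(\theta_1,\theta_2,\theta_3)=f\cdot(-y,-x,T),\qquad\Delta=\sigma_T(r+\rho),\qquad\rho=\frac{\sigma_x\sigma_y}{\sigma_T}.\tag{12}
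$$

Substitute $r=xy\zeta/T$ and put $b=xy/(T\rho)$. Then (9) becomes

$$
\mathcal L_2=\frac{2g^2}{(4\pi)^d}\int_0^\infty dx\,dy\,(xy)^{\epsilon-1}e^{-m^2T}H_\epsilon(x,y),
$$

$$
H_\epsilon=\frac{x^2y^2}{\sigma_x\sigma_x'\sigma_y\sigma_y'}\left[\frac{\mathcal B}{xy}+\int_0^\infty d\zeta\,\frac{(1+\zeta)^\epsilon\,(\mathcal R+\mathcal R')/T}{(1+b\zeta)(1+b'\zeta)}\right],\tag{13}
$$

where

$$
\mathcal R=\frac{R_1/\sigma_y+R_2/\sigma_x+b\zeta R_3/\sigma_T}{1+b\zeta}.
$$

When one $\theta_i$ tends to zero, (11) shows that the corresponding $R_i$ vanishes to second order and that the other two become equal. Also, $\mathcal B$ vanishes on both axes. It follows that $H_\epsilon$ is smooth on the closed quadrant for $\operatorname{Re}\epsilon<1$. It is symmetric in $x,y$ and vanishes at the origin.

The only possible poles in $\epsilon$ therefore come from the axes. As $y\to0$ we have $b\to1$ and

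$$
\mathcal B\simeq2(4-\mathcal N)\,y\,\delta_x\dot\delta_x,\qquad\mathcal R+\mathcal R'\to-2(4-\mathcal N)\,\delta_x\dot\delta_x,
$$

with $\dot\delta_x=d\delta_x/dx$. Hence

$$
H_\epsilon(x,0)=2(4-\mathcal N)\,\frac{x\,\delta_x\dot\delta_x}{\sigma_x\sigma_x'}\left(1-\frac1{1-\epsilon}\right).\tag{14}
$$

This is $O(\epsilon)$, so the subdivergences cancel and leave a finite remainder.

To extract the remainder, subtract $H_\epsilon(x,0)+H_\epsilon(0,y)$ from $H_\epsilon$. The difference is $O(xy)$, and in it we may set $\epsilon=0$. Each subtracted term is integrated with $\int_0^\infty dy\,y^{\epsilon-1}e^{-m^2y}=1/\epsilon+O(1)$. No counterterm insertion is needed, since $\mathcal L_1$ is independent of $g$ and, on a classical solution, of the gauge parameter.

The $r$ integral is now elementary, and we obtain the main result:

$$
\boxed{\;\mathcal L_2=\frac{2g^2}{(4\pi)^4}\,J,\quad
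J=\int_0^\infty\! dx\,dy\,e^{-m^2T}\left[\frac{\mathcal B}{\sigma_x\sigma_x'\sigma_y\sigma_y'}+I+I'\right]-4(4-\mathcal N)\int_0^\infty\! dx\,e^{-m^2x}\frac{\delta_x\dot\delta_x}{\sigma_x\sigma_x'}\;}\tag{15}
$$

with

$$
I=\frac{1}{\sigma_T^2\sigma_T'}\left[R_3L-(\sigma_xR_1+\sigma_yR_2-\rho R_3)\frac{\partial L}{\partial\rho}\right],\qquad L=\frac{\ln\rho-\ln\rho'}{\rho-\rho'}.\tag{16}
$$

For $f,f'\ge0$, replacing each hyperbolic function by its growing exponential bounds the integrands at large proper time by a power times $e^{|f-f'|T}$. Thus (15) converges for $|f-f'|<m^2$, which is the range in which the lowest Landau level of the $W$ boson is stable.

The result also covers $SU(n+1)\to SU(n)\times U(1)$ with the field in the $U(1)$ factor. All contributing triples are again of type $(+,-,0)$. The weights with line 1 positively charged add up to $n(n+1)$, compared with 2 for $SU(2)$. So (15) is multiplied by $n(n+1)/2$.

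## 4 Expansion in Powers of the Field Strength

The function $J$ is even in $f$ and in $f'$, symmetric in them, and zero at $f=f'$. Every term of its weak-field series is therefore divisible by $\mu^2$, where

$$
\mu=f'^2-f^2.
$$

The squares of the self-dual and anti-self-dual parts of the field are proportional to $w_\pm^2=(f\pm f')^2$, and $\mu^2=w_+^2w_-^2$.

**The $N=2$ theory.** The terms of second order in $w_-$ can be summed in closed form. With $\omega=w_+/m^2$, Appendix C gives

$$
J=\frac{\mu^2}{m^4}\left[\omega^2-\int_0^\infty dx\,e^{-x}(x^2-x+4)\,\frac{\omega x}2\coth\frac{\omega x}2\right]+O(w_-^4).\tag{17}
$$

In terms of Bernoulli numbers, the bracket has the asymptotic series

$$
\omega^2-\sum_{k\ge0}\big[(2k+1)^2+4\big]B_{2k}\,\omega^{2k}=-5-\frac76\omega^2+\frac{29}{30}\omega^4-\dots\tag{18}
$$

Symmetry under $w_+\leftrightarrow w_-$ then fixes the complete $F^4$ and $F^6$ terms:

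$$
\mathcal L_2=-\frac{g^2\mu^2}{(4\pi)^4m^4}\left[10+\frac{14}3\,\frac{f^2+f'^2}{m^4}+O(F^4/m^8)\right].\tag{19}
$$

There are two simple checks. First, the quartic part of (13) is

$$
H_\epsilon=\mu^2\left[2x^2+xy+2y^2-\frac{2(x^2+xy+y^2)}{1-\epsilon}\right].
$$

At $m=1$ it integrates to $-5\mu^2\,\Gamma(1+\epsilon)\Gamma(2+\epsilon)/(1-\epsilon)$. This reproduces the first term of (18) without any subtraction.

Second, for $k\ge1$ and $m=1$, the coefficient of $w_-^2w_+^{2k+2}$ in (5) is $(4\pi)^{-2}\frac{2k+1}{k+1}B_{2k+2}$. By (18), the ratio of the two-loop to the one-loop coefficient tends to $g^2/4$ as $k\to\infty$. This is the factor $\pi\alpha$, with $\alpha=g^2/4\pi$, that corrects Schwinger's pair creation rate in QED [18].

**The $N=4$ theory.** Here (10) and (11) factorize:

$$
\mathcal B=4\delta_1\delta_2(\delta_1\delta_2+2s_1s_2+2s_1's_2'),\qquad R_i=8\delta_i\Sigma,\qquad\Sigma=\delta_1s_2s_3+\text{cyclic}.
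$$

Consequently

$$
J=4j_1^2+8f'^2j_2^2+8f^2j_2'^2+\int_0^\infty dx\,dy\,e^{-m^2T}(I+I'),\tag{20}
$$

where

$$
j_1=\int_0^\infty dx\,\frac{e^{-m^2x}\delta_x^2}{\sigma_x\sigma_x'},\qquad
j_2=\int_0^\infty dx\,\frac{e^{-m^2x}\delta_x}{\sigma_x},\qquad
I=\frac{8\Sigma}{\sigma_T^2\sigma_T'}\left[\delta_TL+\frac{\Sigma}{f^2\sigma_T}\frac{\partial L}{\partial\rho}\right].
$$

This is the nonlinear action asked for in [10].

At $m=1$, the leading terms are

$$
j_1\simeq\tfrac12\mu^2,\qquad j_2\simeq\tfrac12\mu\left(1+\tfrac12\mu\right),\qquad\Sigma\simeq\tfrac18f^2\mu^2(xyT)^2.
$$

They give $I+I'\simeq-\frac12\mu^4xyT^2$, whose integral is $-10\mu^4$. Therefore

$$
\mathcal L_2=\frac{g^2}{(4\pi)^4}\left[\frac{4\mu^2(f^2+f'^2)}{m^8}-\frac{14\mu^4}{m^{12}}+O(F^{10})\right].\tag{21}
$$

There is no $F^4$ term. The classical action, the one-loop term $-\mu^2/(4\pi)^2m^4$ and the $F^6$ term of (21) are exactly the first three terms of the Born-Infeld Lagrangian

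$$
\frac1{g^2h}\left[\sqrt{(1+hf^2)(1+hf'^2)}-1\right],\qquad h=\frac{g^2}{2\pi^2m^4}.
$$

This agrees with [10] and is an independent check of the normalization of (9). The $F^8$ term contains only the structure $\mu^4$ already present at one loop, and not the Born-Infeld structure. This confirms, at two loops and in the present gauge, the conjecture made in Section 1.2 of [10].

## 5 Summary

We have carried the direct integration of the heavy component fields through two loops. For pure $N=2$ $SU(2)$ Yang-Mills theory, the two-loop Lagrangian in an arbitrary constant field is the finite expression (15). It leaves the logarithm in (1) unchanged and gives all higher couplings of the field strength at this order. The same formula solves the corresponding problem for $N=4$, and (9) gives the regularized answer for any gauge group.

We have not included background gauginos, derivatives of the background, or instantons. For $N=2$ theories of higher rank we assumed real Higgs values, since relative phases allow an additional parity-odd spinor trace.

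## Appendix A Contraction of the Two-Loop Graphs

In terms of the quantum field $\mathcal A_M$, the vertices are

$$
f^{abc}(D_M\mathcal A_N)^a\mathcal A^b_M\mathcal A^c_N,\quad f^{abc}(D_M\bar c)^a\mathcal A^b_Mc^c,\quad\tfrac12f^{abc}\bar\psi^a\Gamma_M\mathcal A^b_M\psi^c,\quad\tfrac14(f^{abc}\mathcal A^b_M\mathcal A^c_N)^2.
$$

Let $P_i$ and $\bar P_i$ denote $\Pi$ acting on the two ends of line $i$. Wick's theorem gives

$$
\mathcal L_2=g^2\sum w_{123}\left\{\int d^3t\,\mathcal K\,\langle G_b+G_{gh}+G_f\rangle+\int d^2t\,K_1K_2\,G_4\right\},\tag{A.1}
$$

where $\langle\cdot\rangle$ is the Gaussian average over $\xi$, and

$$
\begin{aligned}
G_b&=-\tfrac1{12}V(P)\,(E_1\otimes E_2\otimes E_3)\,V(\bar P),\qquad V_{MNL}=\delta_{MN}(P_1-P_2)_L+\text{cyclic},\\
G_{gh}&=-\tfrac12P_1\cdot E_3\bar P_2,\\
G_f&=-\tfrac14(E_3)_{MN}\operatorname{tr}\big[\Gamma_M(\Gamma\!\cdot\!P_1)U_1\Gamma_N(\Gamma\!\cdot\!\bar P_2)U_2^{-1}\big],\\
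G_4&=\tfrac14\big[\operatorname{tr}E_1\operatorname{tr}E_2+\operatorname{tr}E_1E_2^{-1}-2\operatorname{tr}E_1E_2\big].
\end{aligned}
$$

In $G_4$, the contraction within each commutator has been rewritten with the Jacobi identity. It supplies $\operatorname{tr}E_1E_2^{-1}-\operatorname{tr}E_1E_2$. Below, $\doteq$ means equality after summing over permutations of the lines.

**Momentum averages.** Put $\Omega_i=\hat F_i(\coth t_i\hat F_i-1)$ and $\Omega=\sum_i\Omega_i$. In the spacetime directions the kernel (3) gives $P_i=\frac i2\Omega_i\xi$ and $\bar P_i=\frac i2\Omega_i^T\xi$. There is an extra term $\frac12\Omega_i$ when both act on the same line. Since $\langle\xi\xi^T\rangle=2\Omega^{-1}$,

$$
\langle P_i\bar P_j^T\rangle=\tfrac12(\delta_{ij}\Omega_i-\Omega_i\Omega^{-1}\Omega_j).
$$

We may thus write $\langle P_1\bar P_2^T\rangle=-u_3$ and $\langle P_3\bar P_3^T\rangle=u_1+u_2$, and cyclically.

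Split the $D$ directions into the 12-plane, the 34-plane and $\mathcal N-1$ field-free planes. In the 12-plane the eigenvalues are

$$
E_i=e^{\mp2a_i},\qquad\Omega_i=\frac{e^{\mp a_i}}{\sigma_i},\qquad\Omega=\frac{\Delta}{\sigma_1\sigma_2\sigma_3},\qquad u_3=\tfrac12q_3e^{\mp(a_1+a_2)},\qquad q_i\equiv\frac{\sigma_i}\Delta.
$$

The 34-plane is the same with primes. In the field-free planes only the total trace of $u_3$ enters, namely

$$
M_3=-m_1\cdot m_2-\epsilon\,t_3/\Delta_0 .
$$

We write $\sum_k$ for a sum over planes. In the field-free planes all hyperbolic cosines equal 1 and the $q_3$ add up to $M_3$. We also define

$$
h_3=\cosh(a_1+a_2-2a_3),\qquad X_i=\sum_kq_ic_i=q_ic_i+q_i'c_i'+M_i.
$$

Differentiating (8) and using $\sum_if_i=0$ gives $\partial_3\Delta=\sigma_1c_1+\sigma_2c_2$, where $\partial_i=\partial/\partial t_i$. Hence

$$
-\partial_3\ln\mathcal K=X_1+X_2=\operatorname{tr}\big[E_3^{-1}(u_1+u_2)\big].\tag{A.2}
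$$

**Bosons and ghosts.** The diagonal and cross terms of the two cubic vertices give

$$
\langle G_b\rangle\doteq-\tfrac14\operatorname{tr}(E_1E_2^{-1})\operatorname{tr}\big[E_3^{-1}(u_1+u_2+4u_3)\big]-\tfrac12\operatorname{tr}\big[E_1^{-1}E_2E_3^{-1}(u_2-2u_1-2u_3)\big].
$$

Relabel the lines in the last trace so that only $u_3$ appears. With (A.2), this becomes

$$
\langle G_b\rangle\doteq\tfrac14\operatorname{tr}(E_1E_2^{-1})\,\partial_3\ln\mathcal K-\sum_kq_3h_3\big[\operatorname{tr}E_1E_2^{-1}-2\cosh2\theta_3+\tfrac12\big].\tag{A.3}
$$

The first term is a total derivative in $t_3$, and its boundary value cancels the middle term of $G_4$. The term with $\frac12$ cancels $\langle G_{gh}\rangle=\frac12\sum_kq_3h_3$.

**Fermions.** The chirality projector does not contribute. Under our assumptions there is a scalar direction orthogonal to all $m_i$, and its reflection reverses the chirality while preserving the background. Moving $U_1$ to the right with (4) gives

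$$
-4\langle G_f\rangle=A_{MN}C_{KL}\operatorname{tr}\big[\Gamma_M\Gamma_K\Gamma_N\Gamma_LU_1U_2^{-1}\big],\qquad A=E_3E_1^{-1},\quad C=-u_3E_1^{-1}.
$$

This trace obeys Wick's theorem, with normalization $\operatorname{tr}U_1U_2^{-1}=4\mathcal Nc_3c_3'$. The contraction $W$ of two gamma matrices satisfies $W+W^T=2$ by the Clifford algebra, and $W^T=WE_1E_2^{-1}$ by cyclicity. So $W=2E_2(E_1+E_2)^{-1}$, and

$$
-\langle G_f\rangle=\mathcal Nc_3c_3'\left\{\operatorname{tr}\big[CW^T(AW^T+A^TW)\big]-\operatorname{tr}(AW^T)\operatorname{tr}(CW^T)\right\}.
$$

In each plane $CW^T=-q_3/2c_3$ and $AW^T+A^TW=2h_3/c_3$. Therefore

$$
\langle G_f\rangle=-2\mathcal Nc_3c_3'\sum_{k\ne l}\Big(\frac{q_3}{c_3}\Big)_k\Big(\frac{h_3}{c_3}\Big)_l.\tag{A.4}
$$

Adding the contributions and using $h_3=2c_1c_2-c_3$, we find

$$
\mathcal L_2=g^2\sum w_{123}\left\{\int d^2t\,K_1K_2\,Q-2\int d^3t\,\mathcal K\,(q_3Y_3+q_3'Y_3'+M_3Z_3)\right\},\tag{A.5}
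$$

with

$$
\begin{aligned}
Q&=\tfrac14\operatorname{tr}E_1\operatorname{tr}E_2-\tfrac12\operatorname{tr}E_1E_2,\\
Y_3&=h_3(2c_3'^2+\mathcal N-2)+\mathcal N\big[h_3'+(\mathcal N-1)c_3'\big],\\
Z_3&=2c_3^2+2c_3'^2+\mathcal N-4+\mathcal N\big[2c_3'c_1c_2+2c_3c_1'c_2'+(\mathcal N-4)c_3c_3'\big].
\end{aligned}
$$

## Appendix B Integration by Parts in the Proper Times

To justify the integrations by parts, give all three lines of a triple nonzero mass vectors with zero sum. For weak fields and $\operatorname{Re}\epsilon>1$ all integrals then converge. The final expression is continued to $0<\operatorname{Re}\epsilon<1$, where the auxiliary mass of a neutral line can be removed.

Let $\mathcal D=\partial_3-\partial_1-\partial_2$. By (A.2), $\mathcal D\mathcal K=2X_3\mathcal K$. We eliminate $M_3=X_3-q_3c_3-q_3'c_3'$ from (A.5) and integrate by parts. After relabelling the lines on the three boundary faces, the coefficient of $K_1K_2$ is

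$$
\mathcal B=(Q+Z_3-Z_1-Z_2)\big|_{t_3=0},\tag{B.1}
$$

and that of $\mathcal K$ is

$$
\mathcal DZ_3-2q_3(Y_3-c_3Z_3)-2q_3'(Y_3'-c_3'Z_3).\tag{B.2}
$$

To simplify these we use the following consequences of $\theta_1+\theta_2+\theta_3=0$:

$$
\begin{gathered}
c_3=c_1c_2+s_1s_2,\qquad s_3=-s_1c_2-s_2c_1,\qquad h_3=c_3-2s_1s_2,\\
s_1c_1+s_2c_2=-s_3h_3,\qquad2c_1c_2c_3=c_1^2+c_2^2+c_3^2-1.
\end{gathered}\tag{B.3}
$$

**The boundary term.** Put $\kappa_i=c_i^2+c_i'^2$. At $t_3=0$,

$$
Q=(2\kappa_1+\mathcal N-3)(2\kappa_2+\mathcal N-3)-2h_3^2-2h_3'^2-(\mathcal N-3),
$$

$$
\begin{aligned}
Z_3-Z_1-Z_2={}&2(\kappa_3-\kappa_1-\kappa_2)-(\mathcal N-4)+\mathcal N(\mathcal N-4)(c_3c_3'-c_1c_1'-c_2c_2')\\
&+2\mathcal N\big[(c_3+c_3')\delta_1\delta_2-c_1c_2c_3-c_1'c_2'c_3'\big].
\end{aligned}
$$

Now use $c_3^2-h_3^2=4c_1c_2c_3-4c_1^2c_2^2$, the last identity of (B.3), and

$$
\kappa_1\kappa_2-2c_1^2c_2^2-2c_1'^2c_2'^2=-\delta_1\delta_2(c_1+c_1')(c_2+c_2').
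$$

Then (B.1) equals (10) plus

$$
(\mathcal N-2)(\mathcal N-4)(1+c_3c_3'-c_1c_1'-c_2c_2').\tag{B.4}
$$

**The bulk term.** From (8) one finds $\sigma_3s_3-\sigma_2s_2=f_1\Delta$. With $n_i=q_is_i$, this reads $f_1=n_3-n_2$, and cyclically. Hence

$$
\mathcal D(\theta_1,\theta_2,\theta_3)=(n_3-n_2,\;n_3-n_1,\;n_1+n_2-2n_3).
$$

Apply the chain rule to $Z_3$, and relabel the lines so that only $q_3$ and $q_3'$ appear. Then (B.2) is $\doteq q_3R_3+q_3'R_3'$, where

$$
R_3=s_3\Big\{s_1p_1+s_2p_2-2s_3p_3-2\mathcal N\big[c_3's_3+c_3(s_1c_2'+s_2c_1')\big]\Big\}-2(Y_3-c_3Z_3),
$$

$$
p_3=\partial Z_3/\partial c_3=4c_3+\mathcal N\big[2c_1'c_2'+(\mathcal N-4)c_3'\big],
$$

and $p_1,p_2$ are defined cyclically. By (B.3),

$$
Y_3-c_3Z_3=-s_3^2\big[2c_3+2\mathcal Nc_1'c_2'+\mathcal N(\mathcal N-2)c_3'\big]-2s_1s_2\big[2c_3'^2+\mathcal N-2-\mathcal Nc_3c_3'\big].
$$

Collecting terms,

$$
\begin{aligned}
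R_3={}&s_3^2(2\mathcal Nc_3'-4c_3-4h_3)+2\mathcal Ns_3\delta_3(s_1c_2'+s_2c_1')+\mathcal N(\mathcal N-4)s_3(s_1c_1'+s_2c_2')\\
&+4s_1s_2\big(2c_3'^2+\mathcal N-2-\mathcal Nc_3c_3'\big).
\end{aligned}
$$

Substituting $c_i'=c_i+\delta_i$ and using (B.3) once more gives (11) plus

$$
-(\mathcal N-2)(\mathcal N-4)\,s_3^2h_3.\tag{B.5}
$$

The remainders (B.4) and (B.5) vanish precisely for $D=6$ and $D=10$. Symmetrizing $q_3R_3$ over the lines gives $\mathcal R/3$, which establishes (9).

## Appendix C Nearly Self-dual Fields

Set $\mathcal N=2$, $m=1$ and $f'=f+\eta$. Since $J=O(\eta^2)$, its leading coefficient may be evaluated at $f=w_+/2$. Write $\theta_i=f\lambda_i$ with $\lambda=(-y,-x,T)$, so that

$$
\delta_i=\eta\lambda_is_i+\tfrac12\eta^2\lambda_i^2c_i+O(\eta^3).
$$

Using $2s_1s_2c_3=s_3^2-s_1^2-s_2^2$, the expansion of (11) is

$$
\frac{R_3}{s_3}=4\eta(\lambda_3s_3^2+\lambda_2s_1^2+\lambda_1s_2^2)+\eta^2\Big[4\lambda_3^2s_1s_2s_3(2+s_3^{-2})-2\lambda_1^2s_1c_1-2\lambda_2^2s_2c_2\Big].\tag{C.1}
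$$

We have $\mathcal R=\sum_in_iR_i/s_i$, with $n_3=fr/(r+\rho)$ and $n_1=n_2=n_3-f$. If $\mathcal R=\eta\mathcal R^{(1)}+\eta^2\mathcal R^{(2)}+\dots$, then

$$
\mathcal R+\mathcal R'=\eta^2\big(2\mathcal R^{(2)}-\partial_f\mathcal R^{(1)}\big)+O(\eta^3).
$$

Abbreviate $S_x=\sinh fx$ and $k_x=\coth fx$. The first-order terms of (C.1) have zero cyclic sum, so

$$
\mathcal R^{(1)}=4f(TS_T^2-xS_y^2-yS_x^2).
$$

The measure $dr/\Delta^2$ has total mass $f^3/S_xS_yS_T$, and the mean of $n_3$ with respect to it is $f/2$. To order $\eta^2$ this gives

$$
I+I'=4\eta^2f^3\left[f\Big(\frac{T^2}{S_T^2}-\frac{x^2}{S_x^2}-\frac{y^2}{S_y^2}\Big)-f(x^2+y^2)(k_xk_y+1)-xk_y-yk_x-Tk_T\right].
$$

From (10),

$$
\frac{\mathcal B}{\sigma_x\sigma_x'\sigma_y\sigma_y'}=2\eta^2f^4\left[4xy(1-k_xk_y)+T^2(k_x+k_y)^2-\frac{x^2}{S_y^2}-\frac{y^2}{S_x^2}\right].
$$

The products $k_xk_y$ cancel in the sum. With $\chi_x=fx\coth fx$, what remains is

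$$
\eta^2f^2\big[16f^2xy-4x\dot\chi_y-4y\dot\chi_x-4T\dot\chi_T-2(\chi_x-x\dot\chi_x)-2(\chi_y-y\dot\chi_y)\big].
$$

In the last term of (15), $\delta_x\dot\delta_x/\sigma_x\sigma_x'=\eta^2f^2x(1+\chi_x)$. One integration in each double integral is now trivial, and

$$
J=\eta^2f^2\left\{16f^2-\int_0^\infty dx\,e^{-x}\big[(4x^2-4x+8)\dot\chi_x+4\chi_x+8x(1+\chi_x)\big]\right\}+O(\eta^3).
$$

Integrating by parts with $\chi_0=1$ turns the integral into $4\int_0^\infty dx\,e^{-x}(x^2-x+4)\chi_x$. At fixed $w_+$ the function $J$ is even in $w_-$, and (17) follows. The series (18) comes from $\chi_x=\sum_kB_{2k}(2fx)^{2k}/(2k)!$.
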